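\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vre}{v_{\mathrm{re}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}

\title[Self-similar solutions to 2D Navier-Stokes equations]{A short construction of large forward self-similar solutions to the two-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every divergence-free, $(-1)$-homogeneous, locally H\"older continuous velocity field in the plane generates a smooth forward self-similar solution of the Navier-Stokes equations, with the pointwise decay found by Gui, Liu and Xie. The known proofs pass from a bound on the Dirichlet integral of the profile to pointwise decay through a chain of intermediate estimates. We replace this chain by one application of H\"older's inequality to Duhamel's formula. It succeeds because, for a self-similar solution, integration in time averages the Oseen kernel along rays. The proof also covers bounded angular data, and it bounds the solution by a polynomial in the size of the data.
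\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the incompressible Navier-Stokes system in the plane,
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&\partial_t u-\Delta u+u\cdot\nabla u+\nabla\pi=0,\\
&\div u=0,
\end{aligned}
\right.\quad\text{in }\R^2\times(0,\infty),
\end{equation}
for a velocity $u$ and a pressure $\pi$, with
\begin{equation}\label{eq:initial}
u(x,0)=u_0(x).
\end{equation}
If $(u,\pi)$ solves \eqref{eq:NS}, then so does $(\lambda u(\lambda x,\lambda^2t),\lambda^2\pi(\lambda x,\lambda^2t))$ for each $\lambda>0$. A solution fixed by all these rescalings is called (forward) self-similar. Its initial value is homogeneous of degree $-1$.

For small data, self-similar solutions come from the contraction principle \cite{GM,CP}, and their far field is described in \cite{Br}. Large solutions in three dimensions were first obtained by Jia and \v{S}ver\'ak \cite{JS}, who combined local smoothing estimates with the Leray-Schauder theorem. Constructions based on energy estimates followed in \cite{KT,BT}.

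In two dimensions a nonzero $(-1)$-homogeneous field has infinite energy near the origin, so these arguments do not apply. The large data problem was solved independently in two papers. Albritton, Guillod, Korobkov and Ren \cite{AGKR} bound the Dirichlet integral of the profile. They then estimate the vorticity gradient, the pressure (in a Hardy space argument), a Bernoulli function (by the maximum principle) and a weighted integral of the velocity, and they conclude by local smoothing. Gui, Liu and Xie \cite{GLX} also start from the Dirichlet integral. They continue with an $L^p$ estimate around a truncated background flow, and then, following \cite{LMZ19}, with weighted $H^1$, $H^2$ and $H^3$ estimates. They obtain faster decay than \cite{AGKR}. Their method was extended to rough discretely self-similar data in \cite{GLX2}. See \cite{HS} for fractional dissipation and \cite{LMZ26} for higher dimensions.

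\subsection{Main results}
Our aim is to prove the theorem of \cite{GLX} without these intermediate estimates. We use the following notion of solution from \cite{GLX2}; see Remark \ref{rem:corrections}.

\begin{definition}\label{def:sol}
A distributional solution $u$ of \eqref{eq:NS} is an energy perturbed solution with initial value $u_0$ if
\begin{itemize}
\item[(i)] $u-e^{t\Delta}u_0\in L^\infty(0,T;L^2(\R^2))\cap L^2(\epsilon,T;H^1(\R^2))$ whenever $0<\epsilon<T$;
\item[(ii)] $u(t)-e^{t\Delta}u_0\to0$ in $L^2_{loc}(\R^2\setminus\{0\})$ as $t\to0$.
\end{itemize}
\end{definition}

Throughout, $C$ denotes an absolute constant, $C(A)$ depends only on $A$, and $C^{0,0}(S^1)$ means $L^\infty(S^1)$.

\begin{theorem}\label{thm:main}
Let $0\le\beta\le1$. Let $u_0$ be homogeneous of degree $-1$ and divergence-free in $\R^2\setminus\{0\}$, with
\[
\int_{S^1}u_0\cdot n=0,\qquad A=\|u_0\|_{C^{0,\beta}(S^1)}<\infty.
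\]
\begin{itemize}
\item[(i)] Problem \eqref{eq:NS}-\eqref{eq:initial} has a self-similar energy perturbed solution $u\in C^\infty(\R^2\times(0,\infty))$. The difference $u-e^{t\Delta}u_0$ belongs to $L^r(0,T;H^1(\R^2))$ for all $1\le r<2$ and $T>0$. As $t\to0$, it tends to zero in $L^p(\R^2)$ for $1<p<2$ and weakly in $L^2(\R^2)$.
\item[(ii)] This solution satisfies
\[
|u(x,t)|\le\frac{C(A+A^{10})}{|x|+\sqrt t},\qquad
|u(x,t)-e^{t\Delta}u_0|\le\frac{C(A)\sqrt t}{|x|^2+t},
\]
\[
|\nabla u(x,t)-\nabla e^{t\Delta}u_0|\le\frac{C(A)\,t^{\beta/2}}{(|x|+\sqrt t)^{2+\beta}}.
\]
\item[(iii)] If $\beta=1$, and in particular if $u_0\in C^2(S^1)$, then
\[
|u(x,t)-e^{t\Delta}u_0|\le\frac{C(A)\,t}{(|x|+\sqrt t)^3}\ln\Big(2+\frac{|x|}{\sqrt t}\Big).
\]
\end{itemize}
\end{theorem}

We add two comments on how this compares with \cite[Theorem 1.1]{GLX}.

\begin{remark}\label{rem:corrections}
Two clauses of that theorem are false as printed, and we have stated them in corrected form. Proposition \ref{prop:counter} gives counterexamples to both.

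First, \cite[Definition 1.1]{GLX} asks for $\epsilon=0$ in (i) and for convergence in $L^2(\R^2)$ in (ii). By scaling, either requirement forces a self-similar solution to equal $e^{t\Delta}u_0$. The same authors use Definition \ref{def:sol} in their later paper \cite{GLX2}.

Second, the logarithm in (iii) is printed there as $\ln(1+|x|/\sqrt t)$, which vanishes at $x=0$. The two versions of the estimate are equivalent in the region $|x|\ge\sqrt t$.
\end{remark}

\begin{remark}
In other respects Theorem \ref{thm:main} is somewhat stronger. It allows $\beta=0$, its constants do not depend on $\beta$, the bound for $u$ is polynomial in $A$, and (iii) needs only Lipschitz data. The main theorem of \cite{GLX2} allows still rougher data, with $L^p$ bounds in place of pointwise ones. An analogue of (iii) for Lipschitz data in $\R^4$ is in \cite{LMZ26}.
\end{remark}

\subsection{The main difficulty and the key idea}
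Write $u(x,t)=t^{-1/2}v(x/\sqrt t)$ and $\jb y=1+|y|$. To use the Leray-Schauder theorem one needs an a priori bound for $M=\sup\jb y|v(y)|$. The energy identity gives only $\|\nabla v\|_{L^2}\le CA$, and in the plane such a bound implies no decay by itself.

With time written as $s=\sigma^2$, Duhamel's formula yields
\[
|v(x)-e^\Delta u_0(x)|\le C\int_0^1\!\!\int_{\R^2}k^2\,|v(y)||\nabla v(y)|\,dy\,d\sigma,
\qquad k=\frac1{|x-\sigma y|+\sqrt{1-\sigma^2}}.
\]
The key observation is that the point $\sigma y$ moves along a ray with speed $|y|$, so it stays near $x$ only for a short time. Quantitatively,
\[
\int_0^1(\jb y k)^{2/3}\,d\sigma\le C\quad\text{for all }x,y.
\]
When the Dirichlet bound is inserted by H\"older's inequality, we therefore gain a factor $\jb y^{-1/3}$. Only two thirds of the factor $|v|$ are then needed to produce the decay $\jb x^{-1}$, and the remaining third can be estimated by Sobolev's inequality. The result is
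\[
M\le CA+CM^{8/9}\|\nabla v\|_{L^2}^{10/9},
\]
which bounds $M$.

To our knowledge this step (Step 2 in the proof of Theorem \ref{thm:apriori}) is new. The surrounding framework is not. The fixed point scheme goes back to \cite{JS}, and we run it in a weighted $L^\infty$ space as in \cite{AGKR}. The Dirichlet bound appears in both \cite{AGKR} and \cite{GLX}, and we use the form given in \cite{AGKR}. Both papers contain cases of the convolution estimate \eqref{eq:conv}, and both draw decay from the drift $y\cdot\nabla$ by other means. An estimate in $L^p$ is closed by a sublinear interpolation inequality in \cite{GLX,GLX2}. The iteration for the gradient in Theorem \ref{thm:decay} follows \cite{GLX}, and the use of cancellation in the Oseen kernel for (iii) is an idea of \cite{Br}.

Section \ref{sec:setup} sets up the integral equation. Section \ref{sec:apriori} contains the a priori estimate and the decay rates, and Section \ref{sec:proof} completes the proof. The appendices treat the heat flow and the counterexamples.

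\section{The Leray equations and the integral formulation}\label{sec:setup}

In this section and the next two, $u_0$ is as in Theorem \ref{thm:main}. Let $\mathbb P$ be the Leray projection. Apart from the Leray-Schauder theorem and Sobolev's inequality, we rely on two classical facts.

\smallskip
\noindent\textbf{The Oseen kernel} \cite[Chapter 11]{LR}. The operator $e^{t\Delta}\mathbb P$ is convolution with a smooth matrix $S(x,t)=t^{-1}S(x/\sqrt t,1)$, which is even in $x$ and satisfies
\begin{equation}\label{eq:oseen}
|\nabla^jS(x,t)|\le C_j(|x|+\sqrt t)^{-2-j},\qquad j\ge0.
\end{equation}

\noindent\textbf{Smoothing of bounded mild solutions} \cite[Proposition 4.1]{KNSS}. Let $u\in L^\infty(\R^2\times(t_0,T))$ solve
\begin{equation}\label{eq:mild}
u(t)=e^{(t-t_0)\Delta}u(t_0)-\int_{t_0}^te^{(t-s)\Delta}\mathbb P\div(u\otimes u)(s)\,ds,
\end{equation}
where $u(t_0)$ is divergence-free and $|u(t_0)|\le N$. Then $u$ is smooth for $t>t_0$. Moreover, there are absolute constants $C_j,\epsilon_j>0$ such that
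\begin{equation}\label{eq:smoothing}
\|\nabla^ju(t)\|_{L^\infty}\le C_jN(t-t_0)^{-j/2}\quad\text{if }0<t-t_0<\epsilon_jN^{-2}.
\end{equation}

\subsection{Self-similar variables}
Let $X$ be the Banach space of continuous vector fields on $\R^2$ for which
\[
\|v\|_X=\sup_{y}\,\jb y|v(y)|<\infty.
\]
To a profile $v\in X$ we associate $u(x,t)=t^{-1/2}v(x/\sqrt t)$. The profile of $e^{t\Delta}u_0$ is $v_0=e^\Delta u_0$, and we set $\vre=v-v_0$. The following standard bounds are proved in Appendix \ref{app:heat}.

\begin{lemma}\label{lem:heat}
The field $v_0$ is smooth and divergence-free, and
\[
|v_0(y)|\le CA\jb y^{-1},\qquad|\nabla v_0(y)|\le CA\jb y^{-1-\beta},\qquad|\nabla^2v_0(y)|\le CA.
\]
\end{lemma}

For profiles $v,\tilde v\in X$ with associated fields $u,\tilde u$, define
\begin{equation}\label{eq:B}
\begin{aligned}
B_i(v,\tilde v)(x)&=\int_0^1\!\!\int_{\R^2}\partial_lS_{ij}(x-z,1-s)\,(u_l\tilde u_j)(z,s)\,dz\,ds\\
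&=2\int_0^1\!\!\int_{\R^2}\sigma\,\partial_lS_{ij}(x-\sigma y,1-\sigma^2)\,(v_l\tilde v_j)(y)\,dy\,d\sigma,
\end{aligned}
\end{equation}
where repeated indices are summed and we substituted $s=\sigma^2$, $z=\sigma y$. Thus $B(v,v)$ is the Duhamel integral at time $1$, and the equation to be solved is
\begin{equation}\label{eq:fixed}
v=v_0-B(v,v),\qquad v\in X.
\end{equation}

\subsection{Estimates for the kernel}
For $x,y\in\R^2$ and $0<\sigma<1$, put
\[
\tau=\sqrt{1-\sigma^2},\qquad k=k(x,y,\sigma)=(|x-\sigma y|+\tau)^{-1}.
\]
By \eqref{eq:oseen}, $|\nabla^jS(x-\sigma y,\tau^2)|\le C_jk^{2+j}$. We write $\iint$ for $\int_0^1\int_{\R^2}\cdots\,dy\,d\sigma$.

\begin{lemma}\label{lem:kernel}
For all $x,y\in\R^2$,
\begin{equation}\label{eq:ray}
\int_0^1(\jb yk)^{2/3}\,d\sigma\le C.
\end{equation}
If $2<m<4$ and $2\le\mu\le m$, then
\begin{equation}\label{eq:conv}
\int_{\R^2}k^m\jb y^{-\mu}\,dy\le C_m\big(\tau^{2-m}+\sigma^{-1/2}\big)\jb x^{-\mu},
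\quad\text{and so}\quad
\iint k^m\jb y^{-\mu}\le C_m\jb x^{-\mu}.
\end{equation}
\end{lemma}

\begin{proof}
If $|y|\ge1$, then $|x-\sigma y|\ge|y||\sigma-\sigma_0|$ with $\sigma_0=x\cdot y/|y|^2$. If $|y|<1$, then $\tau\ge|\sigma-\sigma_0|$ with $\sigma_0=1$. In both cases $\jb yk\le2|\sigma-\sigma_0|^{-1}$, which gives \eqref{eq:ray}.

For \eqref{eq:conv}, let $z=\sigma y$, $P=|x-z|+\tau$ and $Q=|z|+\sigma$. The first integral equals $\sigma^{\mu-2}\int P^{-m}Q^{-\mu}\,dz$. Since $\sigma+\tau\ge1$, we have $\max\{P,Q\}\ge\jb x/2\ge1/2$. Let $n=\min\{m,\mu+\frac12\}$, so that $n>2$ and $\mu\le n\le m$. Then
\[
P^{-m}Q^{-\mu}\le
\begin{cases}
C\jb x^{-\mu}P^{-m}&\text{if }P\le Q,\\
CP^{-n}Q^{-\mu}\le CP^{-\mu}Q^{-n}\le C\jb x^{-\mu}Q^{-n}&\text{if }P>Q.
\end{cases}
\]
Now $\int P^{-m}dz\le C_m\tau^{2-m}$ and $\int Q^{-n}dz\le C_m\sigma^{2-n}$, while $\sigma^{\mu-2}\le1$ and $\sigma^{\mu-n}\le\sigma^{-1/2}$. This proves the first bound. It is integrable in $\sigma$ because $m<4$.
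\end{proof}

\subsection{Compactness and regularity}

\begin{lemma}\label{lem:B}
For $v,\tilde v\in X$, the field $B(v,\tilde v)$ is divergence-free, and
\begin{equation}\label{eq:Bdecay}
|B(v,\tilde v)(x)|\le C\|v\|_X\|\tilde v\|_X\jb x^{-2}.
\end{equation}
The map $B:X\times X\to X$ is continuous and takes bounded sets to precompact sets.
\end{lemma}

\begin{proof}
Estimate \eqref{eq:Bdecay} is \eqref{eq:conv} with $(m,\mu)=(3,2)$, and the divergence vanishes because $\partial_iS_{ij}=0$. Next, \eqref{eq:oseen} gives
\[
|\nabla S(z+h,t)-\nabla S(z,t)|\le C|h|^{1/2}\big[(|z|+\sqrt t)^{-7/2}+(|z+h|+\sqrt t)^{-7/2}\big].
\]
To see this, use the mean value theorem if $2|h|\le|z|+\sqrt t$, and bound the two terms separately otherwise. By \eqref{eq:conv} with $(m,\mu)=(\frac72,2)$, the $C^{0,1/2}(\R^2)$ seminorm of $B(v,\tilde v)$ is at most $C\|v\|_X\|\tilde v\|_X$. Hence $B$ is a bounded bilinear map into $X$. Precompactness follows from the Arzel\`a-Ascoli theorem and the extra decay in \eqref{eq:Bdecay}.
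\end{proof}

\begin{lemma}\label{lem:reg}
Let $v$ solve \eqref{eq:fixed}, with $\|v\|_X\le M$. Then $u$ is a smooth solution of \eqref{eq:NS}, and $|\nabla v|+|\nabla^2v|\le C(M)$. The Leray equations
\begin{equation}\label{eq:Leray}
-\Delta v-\tfrac12v-\tfrac12y\cdot\nabla v+v\cdot\nabla v+\nabla q=0,\qquad\div v=0
\end{equation}
hold with a smooth $q\in L^2(\R^2)$, and
\begin{equation}\label{eq:rep}
\vre(x)=-2\iint S(x-\sigma y,\tau^2)\,(v\cdot\nabla v)(y).
\end{equation}
\end{lemma}

\begin{proof}
The field $v$ is divergence-free by Lemmas \ref{lem:heat} and \ref{lem:B}. Rescaling \eqref{eq:fixed} gives \eqref{eq:mild} with $t_0=0$. By the semigroup law, \eqref{eq:mild} then holds for each $t_0>0$, and $|u|\le Mt_0^{-1/2}$ for $t\ge t_0$. So $u$ is smooth. The derivative bounds are \eqref{eq:smoothing} at $t=1$, with $t_0\in[\frac12,1)$ chosen in terms of $M$.

By \eqref{eq:mild}, $u$ solves \eqref{eq:NS} with $\pi=(-\Delta)^{-1}\div\div(u\otimes u)$. At $t=1$ this is \eqref{eq:Leray} with $q=\pi(\cdot,1)$. We have $q\in L^2$ since $v\otimes v\in L^2$, and $q$ is smooth since $\Delta q$ is. Finally, \eqref{eq:rep} follows from \eqref{eq:B} on integrating by parts in $y$ for fixed $\sigma$. There are no boundary terms, because $S(x-\sigma y,\tau^2)\,v\otimes v=O(|y|^{-4})$.
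\end{proof}

\section{The a priori estimate and pointwise decay}\label{sec:apriori}

\subsection{The a priori estimate}
The following theorem is the core of the paper.

\begin{theorem}\label{thm:apriori}
Every solution of \eqref{eq:fixed} satisfies
\[
\|\nabla v\|_{L^2}\le CA,\qquad\|v\|_X\le C(A+A^{10}).
\]
\end{theorem}

\begin{proof}
Let $M=\|v\|_X$, which is finite by assumption.

\textbf{Step 1: The Dirichlet integral.}
In two dimensions $(v+y\cdot\nabla v)\cdot v=\frac12\div(|v|^2y)$. So the scalar product of \eqref{eq:Leray} with $v$ reads
\[
|\nabla v|^2=\tfrac12\Delta|v|^2+\div\Big(\tfrac14|v|^2y-\big(\tfrac12|v|^2+q\big)v\Big).
\]
Fix $\phi\in C_c^\infty(B_2)$ with $\phi\ge0$ and $\phi=1$ on $B_1$, and test with $\phi_R=\phi(\cdot/R)$:
\[
\int|\nabla v|^2\phi_R=\frac12\int|v|^2\Delta\phi_R+\int\big(\tfrac12|v|^2+q\big)v\cdot\nabla\phi_R-\frac14\int|v|^2\,y\cdot\nabla\phi_R.
\]
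As $R\to\infty$, the first term on the right is $O(R^{-2})$. The second is $O(R^{-1})$, since $\frac12|v|^2+q\in L^2$. For $R\le|y|\le2R$, Lemma \ref{lem:heat} and \eqref{eq:Bdecay} give $|v|\le C(A+M^2/R)/R$, so the third term is at most $C(A+M^2/R)^2$. Letting $R\to\infty$ gives $\|\nabla v\|_{L^2}\le CA$.

\textbf{Step 2: The weighted supremum.}
Since $|v|\le M^{2/3}\jb y^{-2/3}|v|^{1/3}$, formula \eqref{eq:rep} gives
\[
|\vre(x)|\le C\iint k^2|v||\nabla v|
\le CM^{2/3}\iint\Big((\jb yk)^{1/3}|\nabla v|\Big)\,|v|^{1/3}\,\Big(k^{5/3}\jb y^{-1}\Big).
\]
Apply H\"older's inequality on $\R^2\times(0,1)$ to the three factors, with exponents $2$, $18$ and $\frac94$. Using \eqref{eq:ray} for the first factor and \eqref{eq:conv} for the third, we get
\begin{align*}
|\vre(x)|&\le CM^{2/3}\Big(\iint(\jb yk)^{2/3}|\nabla v|^2\Big)^{1/2}\|v\|_{L^6}^{1/3}\Big(\iint k^{15/4}\jb y^{-9/4}\Big)^{4/9}\\
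&\le CM^{2/3}\,\|\nabla v\|_{L^2}\,\|v\|_{L^6}^{1/3}\,\jb x^{-1}.
\end{align*}
Sobolev's inequality $\|g\|_{L^2}\le C\|\nabla g\|_{L^1}$, applied to $g=|v|^3$, gives
\[
\|v\|_{L^6}^3\le C\|v\|_{L^4}^2\|\nabla v\|_{L^2}\le CM^2\|\nabla v\|_{L^2}.
\]
Hence, by Lemma \ref{lem:heat}, Step 1 and Young's inequality,
\[
M\le\|v_0\|_X+\|\vre\|_X\le CA+CM^{8/9}A^{10/9}\le CA+\tfrac12M+CA^{10}.\qedhere
\]
\end{proof}

\subsection{Decay of the remainder}

\begin{theorem}\label{thm:decay}
Every solution of \eqref{eq:fixed} satisfies
\[
|\vre(x)|\le C(A)\jb x^{-2},\qquad|\nabla\vre(x)|\le C(A)\jb x^{-2-\beta}.
\]
If $\beta=1$, then also $|\vre(x)|\le C(A)\jb x^{-3}\ln(2+|x|)$.
\end{theorem}

\begin{proof}
The first bound follows from \eqref{eq:Bdecay} and Theorem \ref{thm:apriori}.

\textbf{Step 1: The gradient.}
Lemmas \ref{lem:heat} and \ref{lem:reg} give $|\nabla^2\vre|\le C(A)$. By Taylor's formula on the ball of radius $\rho=\jb x^{-1}$ about $x$,
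\[
|\nabla\vre(x)|\le C\rho^{-1}\sup_{B_\rho(x)}|\vre|+C(A)\rho\le C(A)\jb x^{-1}.
\]
Suppose that $|v\cdot\nabla v|\le C(A)\jb y^{-\mu}$ for some $\mu\in[2,3]$. Then \eqref{eq:conv} with $m=3$ allows us to differentiate \eqref{eq:rep} under the integral sign, and it gives $|\nabla\vre|\le C(A)\jb x^{-\mu}$. By the last display and Lemma \ref{lem:heat}, the supposition holds for $\mu=2$. Therefore $|\nabla v|\le C(A)\jb y^{-1-\beta}$, and the supposition holds for $\mu=2+\beta$.

\textbf{Step 2: Lipschitz data.}
Let $\beta=1$. We may assume $|x|\ge2$. By the bounds just proved, $F=u\otimes u$ satisfies
\[
|F(z,s)|\le C(A)(|z|+\sqrt s)^{-2},\qquad|\nabla F(z,s)|\le C(A)(|z|+\sqrt s)^{-3}.
\]
Split the inner integral in the first line of \eqref{eq:B} into the disc $D=B_{|x|/2}(x)$ and its complement. Since $\nabla S$ is odd, on $D$ we may replace $F(z,s)$ by $F(z,s)-F(x,s)$, which is bounded by $C(A)|x|^{-3}|x-z|$. Outside $D$ we have $5|x-z|\ge|x|+|z|$. So the inner integral is at most $C(A)$ times
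\begin{multline*}
\frac1{|x|^3}\int_D\frac{dz}{(|x-z|+\sqrt{1-s})^2}+\int_{\R^2}\frac{dz}{(|x|+|z|)^3(|z|+\sqrt s)^2}\\
\le\frac C{|x|^3}\Big[\ln\Big(2+\frac{|x|}{\sqrt{1-s}}\Big)+\ln\Big(2+\frac{|x|}{\sqrt s}\Big)\Big].
\end{multline*}
Integration over $s\in(0,1)$ gives the last bound.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We use the Leray-Schauder theorem in the following form \cite[Theorem 11.3]{GT}. Let $K$ be a continuous map of a Banach space into itself that takes bounded sets to precompact sets. If the solutions of $w=\lambda K(w)$, $0\le\lambda\le1$, form a bounded set, then $K$ has a fixed point.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:heat} and \ref{lem:B}, the map $K(w)=-B(v_0+w,v_0+w)$ is continuous and compact on $X$. Suppose that $w=\lambda K(w)$. If $\lambda=0$, then $w=0$. If $0<\lambda\le1$, then $\tilde v=\lambda(v_0+w)$ satisfies $\tilde v=\lambda v_0-B(\tilde v,\tilde v)$, which is \eqref{eq:fixed} for the datum $\lambda u_0$. Theorem \ref{thm:apriori} gives
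\[
\|v_0+w\|_X=\lambda^{-1}\|\tilde v\|_X\le C\lambda^{-1}(\lambda A+\lambda^{10}A^{10})\le C(A+A^{10}).
\]
So $K$ has a fixed point $\vre$, and $v=v_0+\vre$ solves \eqref{eq:fixed}.

By Lemma \ref{lem:reg}, $u(x,t)=t^{-1/2}v(x/\sqrt t)$ is a smooth self-similar solution of \eqref{eq:NS}. Since $u-e^{t\Delta}u_0=t^{-1/2}\vre(x/\sqrt t)$, parts (ii) and (iii) are Theorems \ref{thm:apriori} and \ref{thm:decay} in the original variables.

It remains to finish (i). Theorem \ref{thm:decay} shows that $\vre\in H^1\cap L^p$ for every $p>1$, and by scaling
\begin{equation}\label{eq:scaling}
\|u(t)-e^{t\Delta}u_0\|_{L^p}=t^{\frac1p-\frac12}\|\vre\|_{L^p},\qquad
\|\nabla(u(t)-e^{t\Delta}u_0)\|_{L^2}=t^{-\frac12}\|\nabla\vre\|_{L^2}.
\end{equation}
This gives Definition \ref{def:sol}(i), the $L^r(0,T;H^1)$ bound and the convergence in $L^p$ for $1<p<2$. Together with the uniform $L^2$ bound, it also gives weak convergence in $L^2$. Finally, part (ii) shows that $\|u(t)-e^{t\Delta}u_0\|_{L^2(|x|>\delta)}\le C(A)\sqrt t/\delta$ for all $\delta>0$, which implies Definition \ref{def:sol}(ii).
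\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:heat}}\label{app:heat}

In polar coordinates, $u_0=r^{-1}(f(\theta)e_r+g(\theta)e_\theta)$. The divergence condition says that $g$ is constant, and the flux condition says that $\int_0^{2\pi}f=0$. Thus $\int u_0\cdot\nabla\varphi=-\varphi(0)\int_0^{2\pi}f=0$ for every $\varphi\in C_c^\infty(\R^2)$. It follows that $v_0=G*u_0$ is divergence-free, where $G$ is the heat kernel at time $1$.

Since $|u_0(z)|\le A/|z|$ and $|z|^{-1}\in L^1+L^\infty$, the field $v_0$ is smooth and $|v_0|+|\nabla v_0|+|\nabla^2v_0|\le CA$. For $y,z\ne0$ we have
\begin{gather*}
|y||u_0(z)|\le A\Big(1+\frac{|y-z|}{|z|}\Big),\\
|y|^{1+\beta}|u_0(z)-u_0(y)|\le CA|y-z|^\beta\Big(1+\frac{|y-z|}{|z|}\Big).
\end{gather*}
The first inequality is the triangle inequality, and it implies the second when $|y-z|\ge|y|/2$. When $|y-z|<|y|/2$, scale to $|y|=1$ and use that $u_0$ has $C^{0,\beta}$ norm at most $CA$ on $\{\frac12\le|z|\le\frac32\}$. Insert these inequalities in
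\[
v_0(y)=\int G(y-z)u_0(z)\,dz,\qquad\nabla v_0(y)=\int\nabla G(y-z)\big(u_0(z)-u_0(y)\big)\,dz.
\]
As $G$ and $\nabla G$ decay rapidly and $|z|^{-1}\in L^1+L^\infty$, we obtain $|y||v_0|+|y|^{1+\beta}|\nabla v_0|\le CA$. \qed

\section{The two corrections to the statement}\label{app:counter}

This appendix justifies Remark \ref{rem:corrections}. It is not used in the proof of Theorem \ref{thm:main}. Let
\[
u_*=\frac{x^\perp}{|x|^2}+\frac{x_1x}{|x|^3}=\nabla^\perp\Big(\ln|x|-\frac{x_2}{|x|}\Big),\qquad u_0=\varepsilon u_*,\quad\varepsilon>0.
\]
This datum is smooth on $S^1$ and satisfies the hypotheses of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:counter}
Let $u$ be a self-similar distributional solution of \eqref{eq:NS}.
\begin{itemize}
\item[(i)] The difference $u-e^{t\Delta}u_0$ does not belong to $L^2(0,T;H^1(\R^2))$, and it does not tend to zero in $L^2(\R^2)$ as $t\to0$.
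\item[(ii)] If $\varepsilon$ is below an absolute constant, and $\vre$ is continuous and $O(\jb y^{-2})$, then $\vre(0)\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:scaling}, either property would force $\vre=0$. Then $e^{t\Delta}u_0$ would solve \eqref{eq:NS}, and taking the curl would give $u\cdot\nabla\curl u=0$. Letting $t\to0$ away from the origin, we would get $u_*\cdot\nabla\curl u_*=0$. But $\curl u_*=r^{-2}\sin\theta$ there, and $u_*\cdot\nabla\curl u_*=r^{-4}\cos\theta\,(1-2\sin\theta)$.

(ii) The field with profile $\vre+B(v,v)$ solves the homogeneous Stokes system and tends to zero in $L^{3/2}$ as $t\to0$. Its curl vanishes by uniqueness for the heat equation, so the field is harmonic and hence zero. Thus $v$ solves \eqref{eq:fixed}, and $\|v\|_X\le C\varepsilon$ by Theorem \ref{thm:apriori}. With $v_*=e^\Delta u_*$, estimate \eqref{eq:Bdecay} now gives $\vre=-\varepsilon^2B(v_*,v_*)+O(\varepsilon^3)$. It suffices to show that $B(v_*,v_*)(0)\ne0$.

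The Fourier transform of $\curl u_*=2\pi\delta-\partial_2|x|^{-1}$ is $2\pi b$, where $b(\xi)=1-i\xi_2/|\xi|$. By the Biot-Savart law, $B(v_*,v_*)(0)$ is a nonzero multiple of $I^\perp$, where
\begin{gather*}
I=\int_{\R^2}\!\int_{\R^2}\frac{\xi^\perp\cdot\eta}{|\xi|^2}\,(\xi+\eta)\,b(\xi)b(\eta)\,H\,d\xi\,d\eta,\\
H=\frac1{|\xi+\eta|^2}\int_0^1e^{-(1-s)|\xi+\eta|^2-s(|\xi|^2+|\eta|^2)}\,ds.
\end{gather*}
The integral converges absolutely, because $|\xi^\perp\cdot\eta|\le|\xi||\xi+\eta|$. Give $\xi$ and $\eta$ the polar coordinates $(\rho,\theta)$ and $(r,\theta+\alpha)$. Then $H$ is positive, independent of $\theta$ and symmetric in $(\rho,r)$, and
\[
\int_0^{2\pi}(\xi_1+\eta_1)\,b(\xi)b(\eta)\,d\theta=-i\pi(\rho-r)\sin\alpha.
\]
Symmetrizing in $(\rho,r)$, we find
\begin{align*}
I_1&=-i\pi\int r^2(\rho-r)\sin^2\alpha\;H\,d\rho\,dr\,d\alpha\\
&=\frac{i\pi}2\int(\rho-r)^2(\rho+r)\sin^2\alpha\;H\,d\rho\,dr\,d\alpha\ne0.\qedhere
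\end{align*}
\end{proof}

\end{document}
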